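\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{longtable}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\z{\mathfrak z}
\newcommand\s{\mathfrak s}
\newcommand\p{\mathfrak p}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\l}{\mathfrak l}
\renewcommand{\t}{\mathfrak t}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Gm{\mathbb G_m}
\newcommand\kb{\overline k}
\newcommand\Kb{\overline K}
\newcommand\tG{\widetilde G}
\newcommand\tH{\widetilde H}
\newcommand\tM{\widetilde M}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Cor{\operatorname{Cor}}
\newcommand\ord{\operatorname{ord}}
\newcommand\ac{\operatorname{ac}}
\newcommand\quo{/\!/}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
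\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Moment images over $p$-adic and other non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected reductive group $G$ over a field $k$ of characteristic
$0$ act on a smooth affine symplectic variety $X$ with moment map
$\mu$. We study the set $\mu(X(k))$. For $p$-adic $k$ we prove an
analog of Kirwan's theorem: if $X$ is conical or $X(k)$ is compact,
then $\mu(X(k))$ meets each Cartan subalgebra in a finite union of
$p$-adic polyhedra. Their walls have rational slopes and are read off
from the stabilizers of closed orbits. We deduce this from a
perturbation theorem for the moment equation over Laurent series with
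an arbitrary coefficient field of characteristic $0$. For conical
coisotropic actions with generically semisimple moment map we find,
over any $k$, the Galois cohomology classes of the general fibers of
$\mu$ along a cross-section. They are sums of norm classes of linear
forms.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main objects of study}
Throughout, $k$ is a field of characteristic $0$ and $G$ is a connected
reductive $k$-group. By a {\it Hamiltonian $G$-variety} we mean a
smooth affine $k$-variety $X$ with an action of $G$, an invariant
symplectic form $\omega$ and an equivariant moment map
$\mu:X\to\g^*$, all defined over $k$. We identify $\g^*$ with $\g$ by
the trace form of a faithful representation.

We call $X$ {\it conical} if $\Gm$ acts on it, commuting with $G$, so
that $\mu$ is homogeneous of positive degree and the $k$-algebra
$k[X]^G$ is generated in positive degrees. This is Definition 1.2.6 of
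\cite{Lo1} with one more requirement: invariants of degree $0$ are
constant. Symplectic $G$-modules, the varieties $T^*(G/H)$ with
reductive $H$, and the hyperspherical varieties of \cite{BZSV} are
conical.

Our question is which elements of $\g(k)$ lie in $\mu(X(k))$. Two cases
are well understood. If $k=\mathbb R$, the group $G(k)$ is compact and
$X(k)$ is compact and connected, then the image meets a Weyl chamber in
a convex polytope, by Kirwan's theorem \cite{Ki}. Sjamaar \cite{Sj}
treated vector spaces and cotangent bundles, and versions for
noncompact real groups under properness assumptions are in
\cite{We},\cite{Pa}. If $k$ is algebraically closed and $X$ is conical,
then the image of $X$ in $\g\quo G$ is that of a linear subspace of a
Cartan subalgebra. This is due to Knop \cite{Kn1} for cotangent bundles
and to Losev \cite{Lo1} in general. Losev's work was motivated by
Kirwan's theorem. In both cases a set which is a priori only
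semialgebraic turns out to be described by linear functions.

Over a $p$-adic field the question contains Horn's problem on sums of
rational adjoint orbits. It is also the classical limit of branching
problems, see \cite{NV}. The conjectures of Gan, Gross and Prasad
\cite{GGP} and of Wan and Zhang \cite{WZ} answer such problems, in
multiplicity free cases, by signs attached to the weights of a
symplectic representation. So one expects linear functions to govern
the moment image here too. We know of no general result of this kind.
The foundations of $p$-adic analytic Hamiltonian actions were laid
recently by Crespo and Pelayo \cite{CP}. Our results rely on the action
being algebraic.

\subsection{Statement of the results}
First we define the walls.

\begin{definition}\label{def:flat}
Let $x$ be a geometric point of $X$ with closed orbit. Put
$\m=\z_\g(\mu(x)_s)$ and
$$F_x=\{\lambda\in\z(\m)\mid \lambda-\mu(x)\perp\g_x\}.$$
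A {\it flat} of $X$ is a subset of a Cartan subalgebra that is
$G$-conjugate to some $F_x$.
\end{definition}

A Cartan subalgebra $\t$ contains finitely many flats. Each of them is
given by equations $d\chi(\lambda)=a$, where the $\chi$ are characters
of the maximal torus. If $X$ is conical, then all $a$ vanish
(Lemma~\ref{lem:flats}).

Let $k$ be a finite extension of $\Q_p$ and let $\t$ be defined over
$k$. Make a list $\ell_1,\dots,\ell_N$ of affine functions on $\t$. It
consists of the roots, the differentials of a basis of characters, and,
for each flat, the functions $d\chi-a$ defining it. They are defined
over a finite extension $k'$ of $k$, with uniformizer $\varpi$. For
$a\in k'^\times$ put $\ac_m(a)=a\varpi^{-\ord a}\bmod\varpi^m$, and let
$\ac_m(0)=0$.

\begin{definition}
A {\it polyhedron} in $\t(k)$ is a subset given by conditions of two
kinds. For some $m$ all values $\ac_m(\ell_i(\lambda))$ are prescribed.
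The finite numbers among $\ord\ell_i(\lambda)$ satisfy a finite system
of linear inequalities and congruences with integer coefficients.
\end{definition}

\begin{theorem}\label{thm:padic}
Let $k$ be a finite extension of $\Q_p$. Suppose that $X$ is conical or
that $X(k)$ is compact modulo $G(k)$. Then for any Cartan subalgebra
$\t$ defined over $k$ and any nilpotent $e\in\g(k)$ the set
$$\{\lambda\in\t(k)\mid [\lambda,e]=0,\ \lambda+e\in\mu(X(k))\}$$
is a finite union of polyhedra.
\end{theorem}

Up to $G(k)$-conjugacy, finitely many pairs $(\t,e)$ account for all of
$\g(k)$. So the theorem covers the whole image. There is no restriction
on $p$, on the ramification of $G$ or $\t$, or on the corank of $X$.

We derive Theorem~\ref{thm:padic} from a sharper statement. Let $K$ be
a field containing $k$, with a valuation $v$ extended to $\Kb$. Let
$F\subset\t$ be an affine subspace whose direction $\vec F$ is cut out
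by differentials of characters, and let $\lambda_F\in F$. Put
$$v_F(\lambda)=\min\{v(d\chi(\lambda-\lambda_F))\mid d\chi|_{\vec F}=0\},
\qquad v(\lambda)=v_{\{0\}}(\lambda).$$

\begin{definition}\label{def:small}
Let $\xi,\delta\in\g(\Kb)$ and let $\t$ be a Cartan subalgebra
containing $\xi_s$. We say that $\delta$ is {\it $\xi$-small} if it
lies in the center of $\z_\g(\xi_s)$ and, for every flat $F\subset\t$,
either $\delta\in\vec F$ or $v_{\vec F}(\delta)>v_F(\xi_s)$.
\end{definition}

The choice of $\t$ does not matter. The condition says that,
transversally to each flat, $\delta$ is shorter than the distance from
$\xi_s$ to that flat.

\begin{theorem}\label{thm:laurent}
Let $k$ be arbitrary, $K=k((t))$, $x\in X(K)$, and let
$\delta\in\g(K)$ be $\mu(x)$-small. Assume one of the following:
\begin{itemize}
\item[(a)] $f(x)\in k[[t]]$ for all $f\in k[X]^G$, and $v(\delta)>0$;
\item[(b)] $X$ is conical.
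\end{itemize}
Then there is $x'\in X(K)$ with $\mu(x')=\mu(x)+\delta$ and
$G_{x'}=G_x$.
\end{theorem}

Here $\mu$ need not be proper, flat or dominant, and $x$ may be a
singular point of its fiber. The allowed $\delta$ depend only on
$\mu(x)$. This is what separates the theorem from Hensel's lemma. For
large $p$ the same bound holds $p$-adically.

\begin{theorem}\label{thm:largep}
Let $k$ be a number field and $X$ conical. For all but finitely many
finite places $w$ of $k$ and all finite extensions $K$ of $k_w$, the
conclusion of Theorem~\ref{thm:laurent} holds for every $x\in X(K)$ and
every $\mu(x)$-small $\delta\in\g(K)$.
\end{theorem}

In the multiplicity free case there is a formula, valid over any $k$.
Let $X$ be conical and coisotropic, that is, $\kb(X)^G$ is Poisson
commutative. Assume that a general value of $\mu$ is semisimple. Let
$L$ be its centralizer and $Y$ an $L$-cross-section in the sense of
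\cite{Lo1}. Thus $Y$ is a component of $\mu^{-1}(\l^{pr})$, where
$\l^{pr}=\{\xi\in\l\mid\z_\g(\xi_s)\subset\l\}$. We suppose that $L$
and $Y$ are defined over $k$. Every $k$-point of $X$ in general
position lies in such a $Y$.

The group $L$ acts on $Y$ through a torus $A$, which we take to act
faithfully, and $\mu$ maps $Y$ to $\a=(\operatorname{Lie}A)^*$. There
is a finite Galois stable set $\mathcal H$ of rational hyperplanes such
that $Y$ is an $A$-torsor over their complement $\a^\circ$
(Lemma~\ref{lem:torsor}). Write $H\in\mathcal H$ as the kernel of
$\ell_H=\langle\cdot,\chi_H\rangle$, where $\chi_H$ is a primitive
cocharacter of $A$. Let $k_H\subset E_H$ be the fields of definition of
$H$ and of $\chi_H$. Call $H$ {\it symmetric} if $[E_H:k_H]=2$. In this
case the image $U_H$ of $\chi_H$ is a norm one torus, and we have a map
$$\iota_H:k_H^\times\to k_H^\times/\mathrm N(E_H^\times)=H^1(k_H,U_H)
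\to H^1(k_H,A)\xrightarrow{\Cor}H^1(k,A).$$

\begin{theorem}\label{thm:coiso}
Let $\lambda_0\in\a^\circ\cap\mu(Y(k))$. There is a Galois stable set
$\mathcal H_1\subset\mathcal H$ of symmetric hyperplanes such that for
all $\lambda\in\a^\circ(k)$ the class of the fiber $Y_\lambda$ in
$H^1(k,A)$ is
\begin{equation}\label{eq:class}
\sum_{H\in\mathcal H_1/\Gal(\kb/k)}
\iota_H\bigl(\ell_H(\lambda)/\ell_H(\lambda_0)\bigr).
\end{equation}
In particular, $\lambda\in\mu(Y(k))$ iff this sum is zero. A symmetric
hyperplane that meets $\l^{pr}$ belongs to $\mathcal H_1$ iff the fiber
of $Y$ over its general point is singular.
\end{theorem}

Over a local field this becomes a system of sign conditions
(Corollary~\ref{cor:signs}), similar in shape to the rules of
\cite{GGP},\cite{WZ}.

Let us say what is not done. In positive corank we determine the walls,
but we do not list the polyhedra that occur. We give no effective bound
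for $m$ in Theorem~\ref{thm:padic} or for the exceptional places in
Theorem~\ref{thm:largep}. We do not determine which root hyperplanes
lie in $\mathcal H_1$. Representation theory serves only as motivation.

\subsection{Some key ideas}
Theorem~\ref{thm:laurent} is proved by repeatedly zooming in on the
point $x$, viewed as an arc. Near a closed orbit, $X$ is described by a
conical model \cite{Lo2},\cite{Kn2}. The model has translations that
move $\mu$ along its smallest flat, and these absorb a part of
$\delta$. Then we rescale the arc until it separates from the vertex.
It now tends to another closed orbit, whose model is simpler. Smallness
is exactly what keeps the rest of $\delta$ infinitesimal after each
rescaling. Local models were used to study moment polytopes by Sjamaar
\cite{Sj}. The induction resembles Harish-Chandra's descent to
centralizers of semisimple elements.

The main difficulty is to keep the solution rational. Rescaling needs
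roots of $t$, and the limit orbit may have no $k$-point. We therefore
allow disconnected groups that multiply $\omega$ by roots of unity, and
we work with all twisted forms of $X$ over $K$ at once. A theorem of
Florence \cite{Fl} then supplies a base point.
Theorems~\ref{thm:padic} and \ref{thm:largep} follow by the model
theory of valued fields.

For Theorem~\ref{thm:coiso} we trivialize the torsor over $\kb$ and
follow the Galois action on units, as in \cite{CTS}. The new point is
that the Poisson bracket singles out a few trivializations. Their
existence comes from the $P_u$-reduction of \cite{Lo1}.

\section{Flats and slices}
In Subsection~\ref{ss:flats} we establish the basic properties of
flats. In Subsection~\ref{ss:models} we introduce conformal actions and
their models. In Subsection~\ref{ss:slice} we adapt the symplectic
slice theorem to our setting. In this section and the next one
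$K=k((t))$ and $v$ is the $t$-adic valuation of $\Kb$, unless stated
otherwise.

\subsection{Flats}\label{ss:flats}
A subspace of a Cartan subalgebra is called {\it rational} if it is the
Lie algebra of a subtorus. The trace form is rational and positive
definite on cocharacters. So a rational subspace has a rational
orthogonal complement.

\begin{lemma}\label{lem:flats}
A Cartan subalgebra contains finitely many flats. They are affine
subspaces with rational directions, and no new flats appear over
extensions of $\kb$. If $X$ is conical, then $\mu(x)\perp\g_x$ for
every $x$, and all flats are linear.
\end{lemma}
\begin{proof}
Let $Gx$ be closed, $H=G_x$, $\eta=\mu(x)$ and $M=Z_G(\eta_s)$. Since
$\eta_n\in[\g,\eta]$ and $H$ fixes $\eta$, we have $\eta_n\perp\h$.
Hence
$$F_x=\eta_s+(\z(\m)\cap\h^\perp).$$
The projection of $\h$ to $\z(\m)$ is the Lie algebra of the image of
$H$ in $M/(M,M)$. So the direction is rational.

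Up to conjugacy there are finitely many groups $H$, all reductive
\cite{Lu}. Fix one. Using $Z_G(H)$, move $\eta_s$ into a fixed Cartan
subalgebra of $\g^H$. This leaves finitely many $\m$. The functions
$(\mu,\xi)$, $\xi\in\h$, have zero differential along $X^H$, so they
take finitely many values there. This proves finiteness. The points
with given $H$, $\m$ and given values of these functions form a
constructible set, whence the claim on field extensions.

In the conical case $\Gm$ preserves the components of $X^{G_x}$ for any
$x$. So the locally constant homogeneous functions above are zero.
\end{proof}

\begin{remark}\label{rem:explicit}
Our theorems remain true if finitely many rational subspaces are added
to the flats, and explicit lists are easy to give. Let $X$ be conical
and $S$ a maximal torus of $G_x$. Then $F_x=\z(\m)\cap\s^\perp$. For a
maximal torus $T\subset M$ containing $S$ we have $S=(T_x)^\circ$. So
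for a symplectic module every flat is the intersection of the center of
a Levi subalgebra with a span of weights. For $X=T^*(G/H)$ the space
$\s$ is conjugate to an intersection of kernels of weights of a maximal
torus of $H$ in $\g/\h$.
\end{remark}

\subsection{Conformal actions and models}\label{ss:models}
Let $\tG$ be a reductive $k$-group with identity component $G$,
preserving the form on $\g$. Let $c:\tG\to\Gm$ be a character trivial
on $G$. We let $\tG$ act on $\g$ by
\begin{equation}\label{eq:action}
g\cdot\xi=c(g)\Ad(g)\xi.
\end{equation}
A {\it Hamiltonian $\tG$-variety} is a Hamiltonian $G$-variety with an
extension of the action to $\tG$ such that $g^*\omega=c(g)\omega$ and
$\mu$ is equivariant for (\ref{eq:action}). Flats and smallness always
refer to the action of $G$. Both are preserved by $\tG$.

Let $\tH\subset\tG$ be a reductive subgroup with $G\tH=\tG$, and put
$H=G\cap\tH$. Let $e\in\g(k)$ be a nilpotent element fixed by $\tH$.
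Let $V$ be an $\tH$-module with a symplectic form $\omega_V$ that is
multiplied by $c$, and let $\mu_V:V\to\h$ be its quadratic moment map.
The neutral elements of $\mathfrak{sl}_2$-triples containing $e$ form
an affine space stable under $\Ad(\tH)$. So there is a triple $(e,h,f)$
over $k$ with $h$ fixed by $\Ad(\tH)$. For $e=0$ we take $h=f=0$. Put
$U=\z_\g(f)\cap\h^\perp$, with the action (\ref{eq:action}).

The {\it model} attached to $(\tG,\tH,e,V)$ is
$$X=\tG*_{\tH}(U\oplus V),\qquad
\mu([g,(u,w)])=g\cdot(e+u+\mu_V(w)).$$
Its form on the tangent space $\h^\perp\oplus U\oplus V$ at $[1,(u,w)]$
is
$$\omega_V(w_1,w_2)+(\xi_1,u_2)-(\xi_2,u_1)+(e+u+\mu_V(w),[\xi_1,\xi_2]).$$
This is a Hamiltonian $G$-variety, and the symplectic slice at
$[1,(0,0)]$ is $V$. See \cite{Lo2} and \cite{Lo3}, Subsections 2.1,
2.2. The formulas show that it is a Hamiltonian $\tG$-variety over $k$.

Let $\gamma$ be the cocharacter with differential $h$. The action
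$$s[g,(u,w)]=[g\gamma(s),(s^2\gamma(s)^{-1}u,sw)]$$
of $\Gm$ commutes with $\tG$, multiplies $\omega$ and $\mu$ by $s^2$,
and makes $X$ conical. We denote the vertex of $X\quo\tG$ by $0$. For
$x\in X(\Kb)$ put
$$v(x)=\min v(\phi(x))/\deg\phi,$$
where $\phi$ runs over homogeneous generators of $k[X]^G$. Then
$v(sx)=v(s)+v(x)$. Pulling back invariants of $\g$, we also get
$v(\mu(x)_s)\geqslant2v(x)$.

\subsection{The slice at an arc}\label{ss:slice}
Let $X$ be a Hamiltonian $\tG$-variety, $y$ a $k$-point of $X\quo\tG$,
and $O$ the closed orbit over $y$. Put
$$X_y=X\times_{X\quo\tG}\Spec\widehat{\mathcal O}_y.$$
The algebra $k[X_y]$ consists of the $\tG$-finite vectors in the
completion of $k[X]$ along $O$, see \cite{Lu}, Chapter II. A point
$x\in X(\Kb)$ is {\it centered at $y$} if $v(\phi(x)-\phi(y))>0$ for
all $\phi\in k[X]^{\tG}$. Finite extensions of $K$ are complete, so
such a point extends by continuity to a point of $X_y$. In a model, $x$
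is centered at $0$ iff $v(x)>0$.

For $k=\mathbb C$ and $c=1$ the first assertion below is the symplectic
slice theorem of Losev \cite{Lo2} and Knop \cite{Kn2}. We recall the
argument to see that it applies here.

\begin{proposition}\label{prop:slice}
Let $x_0\in O(k)$. Let $\tH$ be its stabilizer and $V$ the symplectic
slice at $x_0$. Put $\eta=\mu(x_0)$, $M=Z_G(\eta_s)$ and $\tM=M\tH$.
Let $X_1$ be the model attached to $(\tM,\tH,\eta_n,V)$, with moment
map $\mu_1$.
\begin{enumerate}
\item There is a $\tG$-equivariant $k$-isomorphism
$X_y\cong\tG*_{\tM}(X_1)_0$ under which
$\mu([1,x_1])=\eta_s+\mu_1(x_1)$.
\item If $v(x_1)>0$, then $x=[1,x_1]$ satisfies $G_x=M_{x_1}$ and
$\z_\g(\mu(x)_s)=\z_\m(\mu_1(x_1)_s)$.
\item If $F$ is a flat of $X_1$, then $\eta_s+F$ is a flat of $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
The cross-section $Z=\mu^{-1}(\m^{pr})$ is a smooth affine symplectic
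subvariety, and $\tG*_{\tM}Z\to X$ is \'etale (\cite{Lo1}, Subsection
5.1). This morphism maps the orbit of $[1,x_0]$ isomorphically onto
$O$. So that orbit is closed and has the same formal neighborhood as
$O$. Replacing $(\tG,X,\mu)$ with $(\tM,Z,\mu-\eta_s)$, we may assume
in assertion 1 that $\eta_s=0$ and $\tG=\tM$.

The form on $T_{x_0}O=\g/\h$ is $(\eta,[\cdot,\cdot])$. Let $N$ be its
radical. Choose $\tH$-stable complements $E$ and $V$ to $N$ in
$T_{x_0}O$ and in its skew-orthogonal complement. Then $N$ is
Lagrangian in the skew-orthogonal complement of $E\oplus V$. As $\tH$
is reductive, $N$ has a stable Lagrangian complement there, which is
isomorphic to $N^*\otimes c$. The same description holds in $X_1$. So
the tangent spaces of $X$ and $X_1$ at the base points are isomorphic,
compatibly with $\tH$, the forms and the subspaces $\g/\h$.

By Luna's slice theorem, both formal neighborhoods can be identified
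with that of the zero section in one homogeneous vector bundle over
$O$, so that the two forms $\omega,\omega_1$ agree at the points of
$O$. The radial homotopy gives $\omega_1-\omega=d\alpha$, where
$\alpha$ is multiplied by $c$ and vanishes to second order along $O$.
The vector field $\xi_s$ defined by
$i_{\xi_s}(\omega+s\,d\alpha)=-\alpha$ is invariant and vanishes to
second order. Its flow is polynomial in $s$ on each infinitesimal
neighborhood. At $s=1$ it identifies the forms. The moment maps then
agree, because they agree on $O$ and have the same differential.
Passing to $\tG$-finite vectors proves assertion 1.

In assertion 2 the first equality follows from $\tM\cap G=M$. A root of
$\g$ that is not a root of $\m$ takes a nonzero constant value on
$\eta_s$ and a value of positive valuation on $\mu_1(x_1)_s$. This
gives the second equality.

For assertion 3 take $x_1\in X_1(\kb)$ with closed orbit and put
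$x=[1,tx_1]$. The isomorphism of assertion 1 identifies fibers of the
quotient morphisms, so the orbit of $x$ is closed. By assertion 2 and
Lemma~\ref{lem:flats}, $F_x=\eta_s+F_{x_1}$.
\end{proof}

A continuous cocycle $z:\Gal(\Kb/K)\to\tG(\Kb)$ defines twisted Galois
actions $x\mapsto z_\sigma\sigma(x)$ on $X(\Kb)$ and, by
(\ref{eq:action}), on $\g(\Kb)$. We call their fixed points
{\it $z$-rational}.

We may also twist the pair $(\tG,X)$ by a cocycle
$b:\Gal(\kb/k)\to\tG(\kb)$. By Hilbert's Theorem 90 for $c(b)$, a
common constant multiple of $\omega$ and $\mu$ is defined over $k$ on
the twist. So the twist is again Hamiltonian. The $z$-rational points
of $X$ are the $zb^{-1}$-rational points of the twist. Thus twisting
does not affect a statement made for all $z$, provided elements of $\g$
are multiplied by the same constant.

\begin{lemma}\label{lem:twist}
If some $z$-rational point is centered at $y$, then $O$ has a $k$-point
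in a suitable twist of $(\tG,X)$.
\end{lemma}
\begin{proof}
Since $O$ is smooth and affine and $\tG$ is linearly reductive, the
identity of $O$ extends to compatible equivariant retractions of all
infinitesimal neighborhoods. They give an equivariant $k$-morphism
$X_y\to O$. Hence $O$ has a $z$-rational point.

Embed $\tG$ into some $\GL_n$. By Hilbert's Theorem 90, the homogeneous
space $O'=\GL_n*_{\tG}O$ has a $K$-point. So a smooth compactification
of $O'$ has a $k$-point. Florence \cite{Fl} proved that a homogeneous
space over a perfect field has a rational point if a variety birational
to it has a smooth one. Let $[g,o]\in O'(k)$. Then
$b_\sigma=g^{-1}\sigma(g)$ lies in $\tG(\kb)$ and
$b_\sigma\sigma(o)=o$.
\end{proof}

\section{Small perturbations}
In Subsection~\ref{ss:induction} we prove the perturbation theorem for
models. This is the main step of the paper. In
Subsection~\ref{ss:proofs} we deduce Theorems~\ref{thm:laurent},
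\ref{thm:padic} and \ref{thm:largep}. Subsection~\ref{ss:examples}
contains two examples.

\subsection{The case of a model}\label{ss:induction}
\begin{proposition}\label{prop:model}
Let $X$ be a model and $z$ a cocycle. Let $x\in X(\Kb)$ and
$\delta\in\g(\Kb)$ be $z$-rational, and let $\delta$ be $\mu(x)$-small.
Then there is a $z$-rational point $x'$ with
$$\mu(x')=\mu(x)+\delta,\qquad G_{x'}=G_x,\qquad
v(x')\geqslant\min(v(x),v(\delta)/2).$$
\end{proposition}

The following lemma carries this statement through a slice.

\begin{lemma}\label{lem:transport}
Let $X$ be a Hamiltonian $\tG$-variety and $x$ a $z$-rational point
centered at $y$. Let $\delta$ be $z$-rational and $\mu(x)$-small, with
$v(\delta)>0$. Suppose that Proposition~\ref{prop:model} holds for the
models $X_1$ attached to $k$-points of $O$ in the twists of $X$. Then
there is a $z$-rational point $x'$ centered at $y$ with
$\mu(x')=\mu(x)+\delta$ and $G_{x'}=G_x$.
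\end{lemma}
\begin{proof}
By Lemma~\ref{lem:twist} we may assume $O(k)\ne\varnothing$ and apply
Proposition~\ref{prop:slice}. Move $x$ and $\delta$ by an element of
$\tG(\Kb)$ and change $z$ by the corresponding coboundary, so that
$x=[1,x_1]$ with $v(x_1)>0$. The rationality of $x$ now means that $z$
takes values in $\tM$ and $x_1$ is $z$-rational.

By assertion 2 of Proposition~\ref{prop:slice}, $\delta$ is central in
$\z_\m(\mu_1(x_1)_s)$. For a flat $F$ of $X_1$ we have
$v_F(\mu_1(x_1)_s)=v_{\eta_s+F}(\mu(x)_s)$. So, by assertion 3,
$\delta$ is $\mu_1(x_1)$-small for $X_1$. Proposition~\ref{prop:model}
for $X_1$ gives a point $x_1'$, and $v(x_1')>0$. Take $x'=[1,x_1']$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
We use induction on the quadruple
$$d(X)=(\dim G,\ \dim H,\ \#(H/H^\circ),\ \dim\z_\g(e)),$$
ordered lexicographically. It does not depend on the components of
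$\tG$ or on the $k$-structure.

{\it Step 1. Translations.} Put $\z_0=\z(\g)\cap\h^\perp$. This is the
flat of the base point. Every stabilizer is conjugate into $H$, so
every flat contains $\z_0$. There are $\tH$-stable decompositions
$U=\z_0\oplus U^\flat$ and $V=V^H\oplus V^\flat$, where
$U^\flat\perp\z_0$ and $V^\flat$ has no nonzero $H$-fixed vectors. They
give a decomposition
$$X=\z_0\times V^H\times X^\flat,\qquad
X^\flat=\tG*_{\tH}(U^\flat\oplus V^\flat),$$
equivariant under $\tG\times\Gm$. We have
$\mu(\zeta,w,x^\flat)=\zeta+\mu(x^\flat)$ and
$\mu(X^\flat)\perp\z_0$.

Write $x=(\zeta,w,x^\flat)$ and $\delta=\delta_0+\delta^\flat$, with
$\delta_0\in\z_0$ and $\delta^\flat\perp\z_0$. All components are
$z$-rational, and $\delta^\flat$ is $\mu(x^\flat)$-small. The
valuations of $\delta_0,\delta^\flat$ are at least $v(\delta)$, and
$v(x)=\min(v(\zeta)/2,v(w),v(x^\flat))$. So a solution for
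$(x^\flat,\delta^\flat)$, translated by $(\zeta+\delta_0,w)$, is a
solution for $(x,\delta)$. From now on we assume $x\in X^\flat$,
$\delta\perp\z_0$ and $\delta\ne0$. Smallness for the flat $\z_0$ gives
\begin{equation}\label{eq:gap}
v(\delta)>v(\mu(x)_s)\geqslant 2v(x).
\end{equation}
In particular, $v(x)$ is finite.

{\it Step 2. Rescaling.} Write $v(x)=a/n$ and choose $s\in\Kb$ with
$s^n=t^a$. Let the group $\boldsymbol\mu_n$ of $n$th roots of unity act
on $X$ as a subgroup of $\Gm$. Then $X$ is a Hamiltonian
$\tG\times\boldsymbol\mu_n$-variety, with character
$(g,\epsilon)\mapsto c(g)\epsilon^2$. The elements $s^{-1}x$ and
$s^{-2}\delta$ are rational for the cocycle
$$\sigma\mapsto(z_\sigma,\sigma(s)/s).$$
Flats are linear, so $s^{-2}\delta$ is $\mu(s^{-1}x)$-small. By
(\ref{eq:gap}), $v(s^{-2}\delta)>0$.

Since $v(s^{-1}x)=0$, the invariants of $\tG\times\boldsymbol\mu_n$
take values in $k[[t]]$ at $s^{-1}x$. So this point is centered at a
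$k$-point $y\ne0$. The closed orbit $O$ over $y$ lies in $X^\flat$. In
Step 3 we check that the models attached to $O$ have $d(X_1)<d(X)$.
Granting this, Lemma~\ref{lem:transport} gives a solution $x''$ for
$(s^{-1}x,s^{-2}\delta)$, centered at $y$. Then $x'=sx''$ is
$z$-rational and $v(x')=v(x)$. It has the required moment and
stabilizer.

{\it Step 3. The model becomes simpler.} Over $\kb$, a point of $O$ is
$G$-conjugate to $x_0=[1,(u,w)]$ with
$0\ne(u,w)\in U^\flat\oplus V^\flat$. Put $\eta=\mu(x_0)$. If $\eta_s$
is not central in $\g$, then the first entry of $d$ drops. If it is
central and $G_{x_0}\ne H$, then the second entry drops, or it stays
and the third one drops.

In the remaining case $(u,w)$ is fixed by $H$. So $w=0$, $u\ne0$ and
$\eta=e+u$. By Lemma~\ref{lem:flats}, $\eta_s\in\z_0$. On the other
hand, $\eta$ and $\eta_n$ are orthogonal to $\z_0$. Hence $\eta_s=0$.
Thus $\eta$ is a nilpotent element of the Slodowy slice $e+\z_\g(f)$
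different from $e$. The slice contracts to $e$ and meets $Ge$ only at
$e$. So $\dim G\eta>\dim Ge$, and the last entry drops.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:laurent}, \ref{thm:padic},
\ref{thm:largep}}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
In case (a) the point $x$ is centered at a $k$-point of $X\quo G$.
Apply Lemma~\ref{lem:transport} with $\tG=G$ and $z=1$. In case (b) the
flats are linear, so smallness is preserved under the action of $\Gm$.
Acting by a large power of $t$, we arrive at case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Denote the set in question by $I$. For $s\in k^\times$ consider the
assertion
\begin{itemize}
\item[$\Phi(s)$:] if $\lambda\in I$, $\lambda'\in\t(k)$ and
$|\ell_i(\lambda')-\ell_i(\lambda)|\leqslant|s|\,|\ell_i(\lambda)|$ for
all $i$, then $\lambda'\in I$.
\end{itemize}
Absolute values in $k'$ can be compared through norms to $k$. So $\Phi$
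is a first order formula in the language of valued fields, with
parameters in $k$.

Equip $\mathcal K=\bigcup_n k((t^{1/n}))$ with the composite of the
$t$-adic and the $p$-adic valuations. This field is henselian. Its
value group is $\Q\times\Z$, and it has the same uniformizer and
residue field as $k$. So it is $p$-adically closed of the same $p$-rank
as $k$, hence an elementary extension of $k$ (\cite{PR}, Theorem 5.1).

Let us check $\Phi(t)$ in $\mathcal K$. Let $\mu(x)=\lambda+e$ and put
$\delta=\lambda'-\lambda$. These elements are defined over some
$k((t^{1/n}))$. The hypothesis of $\Phi(t)$ gives
$$v(\ell_i(\lambda')-\ell_i(\lambda))\geqslant v(\ell_i(\lambda))+1$$
for the $t$-adic valuation. Applied to the roots, this shows that
$\delta$ is central in $\z_\g(\lambda)$, so $[\lambda',e]=0$. Applied
to the equations of the flats, it shows that $\delta$ is
$\mu(x)$-small. If $X$ is conical, Theorem~\ref{thm:laurent}(b)
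applies. Otherwise every invariant is bounded on $X(k)$. The same bound
holds on $X(\mathcal K)$, so the values of invariants at $x$ are
$t$-adically integral. In particular, $v(\lambda)\geqslant0$. Since a
basis of characters is on our list, $v(\delta)>0$, and
Theorem~\ref{thm:laurent}(a) applies.

It follows that $\Phi(s)$ holds in $k$ for some $s\ne0$. Therefore, for
large $m$, membership in $I$ depends only on the values
$\ac_m(\ell_i(\lambda))$ and $\ord\ell_i(\lambda)$. Fix the former,
which can be done in finitely many ways. The resulting part of $I$ is
definable. The valuation vectors of the points of a definable set form
a Presburger set (\cite{De},\cite{Cl}). That is, they form a finite
union of sets given by linear inequalities and congruences. Apply this
to the norms of the nonzero $\ell_i(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largep}]
There are finitely many flats, and the Galois group permutes them. So
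smallness is expressed in algebraically closed valued fields by one
formula with parameters in $k$. By quantifier elimination this formula
can be taken quantifier free. Hence the assertion of the theorem for a
given $K$ is one first order sentence over $k$.

Suppose it fails for fields $K_j$ lying over infinitely many distinct
places. A nonprincipal ultraproduct of the $K_j$ is henselian, its
valuation is trivial on $k$, and its value group is elementarily
equivalent to $\Z$. Let $\kappa\supset k$ be its residue field. By the
Ax--Kochen--Ershov theorem (see \cite{vdD}), the ultraproduct is
elementarily equivalent over $k$ to $\kappa((t))$. This contradicts
Theorem~\ref{thm:laurent} for $X_\kappa$.
\end{proof}

\subsection{Examples}\label{ss:examples}
\begin{example}
Let $G^n$ act on $X=T^*(G^n/G)$. The set $\mu(X(k))$ consists of the
tuples $(\xi_1,\dots,\xi_n)$ having $G(k)$-conjugates with zero sum. So
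over a $p$-adic field the answer to Horn's problem is polyhedral, for
every reductive group. The walls are given by
Remark~\ref{rem:explicit}.
\end{example}

\begin{example}
Inequalities between valuations do occur. Let $p>2$ and let $E/k$ be
the unramified quadratic extension. The square of the norm one torus
acts on $E^3$, for a suitable symplectic form, with moment map
$$(\mathrm Nz_1+\varpi\mathrm Nz_3,\ \mathrm Nz_2+\varpi\mathrm Nz_3).$$
Let $\ord\lambda_1=\ord\lambda_2=1$. The pair $(\lambda_1,\lambda_2)$
is a value iff there is $a$, zero or of odd valuation, such that each
$\lambda_i-a$ is zero or of even valuation. This forces
$\ord(\lambda_i-a)\geqslant2$, whence
$\ord(\lambda_1-\lambda_2)\geqslant2$. Conversely, under this
inequality one can take $a=\lambda_1-\varpi^2u$ for a suitable unit
$u$.
\end{example}

\section{Coisotropic varieties}
In this section $k$ is arbitrary, and $X,L,Y$ are as in
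Theorem~\ref{thm:coiso}. In Subsection~\ref{ss:cross} we collect what
we need from \cite{Lo1}. In Subsection~\ref{ss:regular} we construct
distinguished trivializations. In Subsection~\ref{ss:final} we compute
the Galois action on them.

\subsection{The cross-section and the $P_u$-reduction}\label{ss:cross}
We work over $\kb$. A general value of $\mu$ on $Y$ is semisimple with
centralizer $L$. So $\mu(Y)\subset\z(\l)$, and $(L,L)$ acts trivially
on $Y$. Since $X$ is coisotropic, $\dim Y=2\dim A$. We use the
following results of \cite{Lo1}.
\begin{itemize}
\item[(L1)] The closure of $\mu(Y)$ is the linear space
$\a=(\operatorname{Lie}A)^*$. Let $W=N_G(L,Y)/L$. The map $Y\to\a/W$
extends to an invariant surjection $X\to\a/W$. The set $GY$ consists of
all points whose moment is conjugate into $\l^{pr}$ (Subsections 5.1,
5.2, 5.9).
\item[(L2)] There is a normal affine Poisson variety $R$, the
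$P_u$-reduction, with a Hamiltonian action of $A$. There is a
birational equivariant morphism $Y\to R$ commuting with the moment maps
(Subsections 5.6, 5.7). The map $R\to\a$ is surjective, and $\kb[\a]$
is integrally closed in $\kb(R)^A$ (Subsection 5.9).
\item[(L3)] The map $R\to\a$ is equidimensional. Each component of each
fiber of $R^{reg}\to\a$ contains a point where this map is a submersion
(Proposition 4.3.1, Lemma 4.3.3). The map $Y\quo A\to\a$ has finite
fibers (Theorem 1.2.3).
\end{itemize}
The morphism $Y\to R$ is Poisson. Indeed, $\kb[R]$ is the normalization
of an algebra generated by the hamiltonians of $\l$ and by restrictions
of $P_u$-invariants of $X$. Here $P$ is a parabolic subgroup with Levi
subgroup $L$. Brackets with the hamiltonians are given by the action.
For two $P_u$-invariants, the brackets on $X$ and on $Y$ differ by a
term computed on the symplectic space $\l^\perp_*y$. This term is zero,
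since both differentials vanish on the Lagrangian subspace
$(\p_u)_*y$.

\begin{lemma}\label{lem:torsor}
We have $Y\quo A=\a\cap\l^{pr}$. There is a finite Galois stable set
$\mathcal H$ of rational hyperplanes such that $Y$ is an $A$-torsor
over their complement $\a^\circ$.
\end{lemma}
\begin{proof}
By (L1) and the $W$-stability of $\mu(Y)$, this set equals
$\a\cap\l^{pr}$. The field $\kb(Y)^A$ is algebraic over $\kb(\a)$, so
the two coincide by (L2). Thus $Y\quo A\to\a$ is birational with finite
fibers. The first claim follows from Zariski's main theorem.

If $A_y$ is finite, then $Ay$ is Lagrangian. So $A_y$ acts trivially on
$T_yY$ and is trivial. Otherwise $\mu(y)$ annihilates the Lie algebra
of $A_y$, by Lemma~\ref{lem:flats}. Only finitely many stabilizers
occur, and $\a\setminus\l^{pr}$ is a union of root hyperplanes. So we
can choose $\mathcal H$ such that $\a^\circ\subset\l^{pr}$ and $A$ acts
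freely over $\a^\circ$.
\end{proof}

\subsection{Regular sections}\label{ss:regular}
Since $\a^\circ$ has trivial Picard group, the torsor has a section $s$
over $\kb$. Any other section is $as$, where
\begin{equation}\label{eq:units}
a=a_0\prod_{H\in\mathcal H}n_H(\ell_H),\qquad a_0\in A(\kb),\quad
n_H\in X_*(A).
\end{equation}
For $\nu\in X^*(A)$ define a function $f_\nu$ by
$f_\nu(g\,s(\lambda))=\nu(g)$. Put
$$b_s(\nu,\nu')=\{f_\nu,f_{\nu'}\}/(f_\nu f_{\nu'})\in\kb[\a^\circ].$$
The function $\ell_H$ is the hamiltonian of $\chi_H$. So
$\{\ell_H,f_\nu\}=\pm\langle\nu,\chi_H\rangle f_\nu$, with a sign
depending only on conventions. Replacing $s$ with $as$ divides $f_\nu$
by $\nu(a)$. By the Leibniz rule,
\begin{equation}\label{eq:change}
b_{as}=b_s\pm\sum_{H\in\mathcal H}\frac{n_H\wedge\chi_H}{\ell_H}.
\end{equation}

\begin{definition}
A section $s$ is {\it regular} if all $b_s(\nu,\nu')$ are polynomials
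on $\a$.
\end{definition}

\begin{proposition}\label{prop:regular}
Regular sections exist. If $s$ is regular, then $as$ is regular iff
$n_H\in\Z\chi_H$ for all $H$.
\end{proposition}
\begin{proof}
For each $H$ choose a component $D_H$ of its preimage in $R$, which is
nonempty by (L2). By (L3), $D_H$ dominates $H$ and $\ell_H$ has order
$1$ along $D_H$. The other functions $\ell_{H'}$ have order $0$ there.
Start with any section and define $n_H$ by
$\langle\nu,n_H\rangle=\ord_{D_H}f_\nu$. After the change
(\ref{eq:units}), all $f_\nu$ are units in the local rings of all
$D_H$. These rings are closed under the bracket. So $b_s$ has no pole
along any $H$, and $s$ is regular.

The second claim follows from (\ref{eq:change}), because $\chi_H$ is
primitive.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:coiso}}\label{ss:final}
\begin{proof}[Proof of Theorem~\ref{thm:coiso}]
Choose $y_0\in Y(k)$ over $\lambda_0$. Let $\mathcal S$ be the set of
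regular sections with $s(\lambda_0)=y_0$. It is Galois stable. Put
$q_H=\ell_H/\ell_H(\lambda_0)$. This function depends only on $H$. By
Proposition~\ref{prop:regular}, $\mathcal S$ is a torsor under the
Galois module
$$\Lambda=\bigoplus_{H\in\mathcal H}\Z\chi_H,$$
where $(n_H)$ acts by $\prod n_H(q_H)$. By Shapiro's lemma,
$H^1(k,\Lambda)$ is the sum of the groups $H^1(k_H,\Z\chi_H)$ over the
Galois orbits in $\mathcal H$. Such a group has order $2$ if $H$ is
symmetric and is trivial otherwise. Let $\mathcal H_1$ consist of those
$H$ at which the class of $\mathcal S$ has a nonzero component.

For $\lambda\in\a^\circ(k)$, evaluation at $\lambda$ is a Galois
equivariant map $\mathcal S\to Y_\lambda(\kb)$. It is compatible with
the homomorphism
$$\Lambda\to A(\kb),\qquad (n_H)\mapsto\prod n_H(q_H(\lambda)).$$
So the class of $Y_\lambda$ is the image of the class of $\mathcal S$.
The nonzero element of $H^1(k_H,\Z\chi_H)$ is given by the cocycle that
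sends the generator of $\Gal(E_H/k_H)$ to $\chi_H$. Its image in
$H^1(k_H,U_H)$ is the norm class of $q_H(\lambda)$. This proves
(\ref{eq:class}).

Now let $H$ be symmetric and meet $\l^{pr}$. Let $\mathcal S_H$ be the
quotient of $\mathcal S$ by all summands of $\Lambda$ other than
$\Z\chi_H$. Then $H\in\mathcal H_1$ iff $\Gal(\kb/k_H)$ has no fixed
point in $\mathcal S_H$. Let $D$ be a divisor of $Y$ dominating $H$,
with $\ord_D\ell_H=1$. As in Proposition~\ref{prop:regular}, the
condition $\ord_Df_\nu=0$ for all $\nu$ defines a point of
$\mathcal S_H$.

Consider the closed orbit over a general point of $H$. If it is free,
then the torsor extends over that point. The fiber is smooth, $D$ is
unique, and we get a fixed point. Otherwise the stabilizer has identity
component $U_H$. It acts faithfully on the two-dimensional symplectic
slice, so it equals $U_H$ and has weights $\pm1$. By
Proposition~\ref{prop:slice} over $\kb$, the function $\ell_H$ is the
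product of two weight coordinates on the slice. So the fiber is
singular and there are two divisors $D_+,D_-$ over $H$, attracted and
repelled by $\chi_H$. They satisfy
$$\ord_{D_+}f_\nu-\ord_{D_-}f_\nu=\pm\langle\nu,\chi_H\rangle.$$
Thus they define adjacent points of $\mathcal S_H$. A Galois element
that changes the sign of $\chi_H$ acts on $\mathcal S_H$ as the
reflection exchanging these two points. It has no fixed point.
\end{proof}

\begin{corollary}\label{cor:signs}
Let $k$ be a local field, and let $\varepsilon_H$ be the quadratic
character of $k_H^\times$ attached to $E_H$. A point
$\lambda\in\a^\circ(k)$ lies in $\mu(Y(k))$ iff
$$\prod_{H\in\mathcal H_1/\Gal(\kb/k),\ \theta(\chi_H)=-1}
\varepsilon_H\bigl(\ell_H(\lambda)/\ell_H(\lambda_0)\bigr)=1$$
for every Galois invariant homomorphism
$\theta:X_*(A)\to\mathbb C^\times$.
\end{corollary}
\begin{proof}
By Tate--Nakayama duality, such $\theta$ give all characters of
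$H^1(k,A)$, and corestriction is dual to restriction. Hence the
composition of $\iota_H$ with the character given by $\theta$ is
$\varepsilon_H$ if $\theta(\chi_H)=-1$, and is trivial if
$\theta(\chi_H)=1$.
\end{proof}

\section*{Index of notation}
Lie algebras are denoted by the corresponding small German letters. The
exception is $\a$, which is dual to the Lie algebra of $A$.
\begin{longtable}{p{3cm} p{9cm}}
$\ac_m$ & the angular component modulo $\varpi^m$.\\
$F_x$, $\vec F$ & the flat of a point, the direction of a flat.\\
$G*_HZ$, $[g,x]$ & a homogeneous bundle and its point.\\
$\l^{pr}$ & the set of $\xi\in\l$ with $\z_\g(\xi_s)\subset\l$.\\
$v_F$ & the valuation of the distance to $F$.\\
$v(x)$ & the weighted valuation of the invariants at a point of a model.\\
$X\quo G$ & the categorical quotient.\\
$X_y$ & the base change of $X$ to the completion of the quotient at $y$.\\
$X^*(A)$, $X_*(A)$ & the character and cocharacter lattices of $A$.\\
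$\z(\m)$, $\z_\g(\xi)$ & the center of $\m$, the centralizer of $\xi$.\\
$\xi_s$, $\xi_n$ & the semisimple and nilpotent parts of $\xi$.
\end{longtable}

\end{document}
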